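\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title[Maxwell-Klein-Gordon in Lorenz gauge]{\bf A short proof of low regularity local well-posedness for the Maxwell-Klein-Gordon equations in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's theorem on local existence and uniqueness below the energy norm for the Maxwell-Klein-Gordon system in Lorenz gauge. Two and three space dimensions are treated together. The product theorems for wave-Sobolev spaces are replaced by one dyadic $L^2$ estimate, which we derive from the Cauchy-Schwarz inequality and the law of cosines. A single trilinear form controls both the scalar field and the electromagnetic field, and the iteration never leaves the Lorenz gauge.
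\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent Let $n\in\{2,3\}$ and $m>0$. The Maxwell-Klein-Gordon system for a complex scalar field $\phi$ and a real potential $A=(A_0,\dots,A_n)$ on $\R^{1+n}$ is
\begin{equation}\label{MKG}
\partial^\nu F_{\mu\nu}=j_\mu\,,\qquad D^\mu D_\mu\phi=m^2\phi\,,
\end{equation}
where
$$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu\,,\qquad D_\mu=\partial_\mu-iA_\mu\,,$$
$$j_\mu=j_\mu(A,\phi)=\im(\phi\overline{D_\mu\phi})=\im(\phi\overline{\partial_\mu\phi})+A_\mu|\phi|^2\,.$$
The metric is $\mathrm{diag}(-1,1,\dots,1)$, so that $\square=-\partial_t^2+\Delta$, and $\partial=(\partial_t,\nabla)$. In the summation convention Greek indices include $0$ and Roman ones do not. We impose the Lorenz condition
\begin{equation}\label{Lor}
\partial^\mu A_\mu=0\,.
\end{equation}

In Coulomb gauge and for $n=3$, Klainerman and Machedon \cite{KM} solved the Cauchy problem globally for finite energy data. The local theory was extended to $H^s$ with $s>\frac34$ by Cuccagna \cite{C}, and with $s>\frac12$ by Machedon and Sterbenz \cite{MS}. Selberg and Tesfahun \cite{ST} found the null structure in Lorenz gauge and obtained the finite energy result there. Building on their work, Pecher \cite{P1} proved local well-posedness in Lorenz gauge for $s>\frac34$ and $n=2,3$. He later widened the range of exponents and dimensions \cite{P2,P3}. For data in $H^s$ and $n=2,3$, all three papers rest on the product theorems of d'Ancona, Foschi and Selberg \cite{AFS2,AFS3}, which are applied more than twenty times in \cite{P1}.

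Our purpose is to give a simpler proof of the main theorem of \cite{P1}. It differs from the original in three ways.
\begin{itemize}
\item We use neither the product theorems nor Strichartz estimates. The only bilinear space-time input is Proposition \ref{Prod}, which is proved in full. We quote only the linear theory of $X^{s,b}$ spaces and the Sobolev multiplication law.
\item We write a first order equation for $F$. Its quadratic part is dual to $A^\mu\partial_\mu\phi$, so one trilinear form handles both. The wave equation for $F$ and the estimates for $\partial_tF(0)$ are no longer needed.
\item We iterate only on potentials satisfying (\ref{Lor}). Charge conservation shows that this class is preserved. Hence there is no modified system, and no equation with rough coefficients for $\partial^\mu A_\mu$.
\end{itemize}
The individual tools have precedents. Proposition \ref{Prod} is a variant of known dyadic estimates, see Foschi and Klainerman \cite{FK} and Selberg \cite{S1,S2}. The localization to cubes in its proof goes back to Klainerman and Tataru \cite{KT}. Identity (\ref{id}) is a version of the identities in \cite{ST,ST2}, and Lemma \ref{Angle} is the usual angle estimate (cf.\ \cite{AFS1,ST}). The duality between the two null forms is familiar in Coulomb gauge. In that gauge Krieger, Sterbenz and Tataru \cite{KST} also use an iteration which solves the covariant equation at each step and therefore has conserved currents.

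To state the theorem, fix $0<\delta<\frac14$ and put
$$\gamma=\frac{n-1}4\,,\qquad s=\frac34+\delta\,,\qquad r=\gamma+\delta\,.$$
Let $\kappa=\kappa_1=0$ if $n=3$, and let $0<\kappa,\kappa_1<1$ if $n=2$. The data are
\begin{equation}\label{data}
(\phi,\partial_t\phi)(0)=(\phi_0,\phi_1)\in H^s\times H^{s-1}\,,\qquad (A,\partial_tA)(0)=(a,\dot a)\,,
\end{equation}
subject to
\begin{equation}\label{constr}
\begin{gathered}
|\nabla|^{1-\kappa}a\,,\ |\nabla|^{-\kappa}\dot a\in H^{s-1+\kappa}\,,\\
a_0=\dot a_0=0\,,\qquad \partial^ka_k=0\,,\qquad \partial^k\dot a_k=\im(\phi_0\overline{\phi_1})\,.
\end{gathered}
\end{equation}
The initial field is then $F_{0k}(0)=\dot a_k$, $F_{kl}(0)=\partial_ka_l-\partial_la_k$. These are the assumptions of \cite{P1}. As usual, a condition on $|\nabla|^\alpha f$ includes that the spatial Fourier transform of $f$ is locally integrable.

The spaces $X_\pm^{\sigma,\theta}$ and $H^{\sigma,\theta}$ have the norms
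$$\|\la\xi\ra^\sigma\la\tau\mp|\xi|\ra^\theta\widehat u\|_{L^2_{\tau\xi}}\qquad\text{and}\qquad\|\la\xi\ra^\sigma\la|\tau|-|\xi|\ra^\theta\widehat u\|_{L^2_{\tau\xi}}\,,$$
respectively. (The labelling of the two signs is immaterial.) The suffix $[0,T]$ denotes the restriction space. For $\theta\ge0$ we have $H^{\sigma,\theta}=X_+^{\sigma,\theta}+X_-^{\sigma,\theta}$ and $H^{\sigma,-\theta}\subset X_\pm^{\sigma,-\theta}$.

\begin{theorem}[Pecher \cite{P1}]\label{Main}
Let $\frac12<b<\frac12+\frac\delta{24}$ and $0<\epsilon_0<\delta$. For data as in (\ref{data}), (\ref{constr}) there is $T>0$ such that (\ref{MKG}), (\ref{Lor}) has exactly one solution on $[0,T]$ with
\begin{equation}\label{classphi}
\phi\in H^{s,b}[0,T]\,,\qquad\partial_t\phi\in H^{s-1,b}[0,T]
\end{equation}
and $A=A_+^{hom}+A_-^{hom}+A_+^{inh}+A_-^{inh}$, where
\begin{equation}\label{classA}
|\nabla|^{1-\kappa}A_\pm^{hom}\in X_\pm^{r-1+\kappa,1-\epsilon_0}[0,T]\,,\qquad|\nabla|^{\kappa_1}A_\pm^{inh}\in X_\pm^{r-\kappa_1,1-\epsilon_0}[0,T]\,.
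\end{equation}
Its electromagnetic field satisfies
\begin{equation}\label{classF}
|\nabla|^{-\kappa}F_{\mu\nu}\in H^{s-1+\kappa,b}[0,T]\,.
\end{equation}
\end{theorem}
\noindent{\bf Remarks:}
\begin{itemize}
\item For $n=2$ our $\kappa,\kappa_1$ are the numbers $\epsilon,\epsilon_1$ of \cite{P1}.
\item The proof gives (\ref{classA}) even with $\epsilon_0=0$.
\item Persistence of higher regularity, mentioned in a remark in \cite{P1}, and the wider ranges of \cite{P2,P3} are not discussed here.
\end{itemize}

Let $f^\flat$ be the part of $f$ with spatial frequencies $|\xi|\le1$. Low frequencies are handled by the fact that
\begin{equation}\label{low}
|\xi|^{-\alpha}\in L^2(|\xi|\le1)\qquad\text{for }\alpha\in\{\kappa,1-\kappa,\kappa_1,1-\kappa_1\}\,.
\end{equation}
In particular $a^\flat$ is bounded together with all its derivatives. Moreover $\Delta a^\flat\in H^\infty$, and $a^\flat$, viewed as a time independent potential, satisfies (\ref{Lor}). Under (\ref{Lor}) the first equation in (\ref{MKG}) reads $\square A=-j$. Thus, with $A=a^\flat+B$, the system becomes
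\begin{align}
\label{eqphi}(\square-1)\phi&=M(A,\phi):=2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi+(m^2-1)\phi\,,\\
\label{eqB}(\square-1)B&=-j(A,\phi)-B-\Delta a^\flat\,,\qquad\partial^\mu B_\mu=0\,,
\end{align}
with $(B,\partial_tB)(0)=(a-a^\flat,\dot a)\in H^s\times H^{s-1}$.

Section 2 reduces the two null structures to one trilinear form. Section 3 estimates this form and solves (\ref{eqphi}), (\ref{eqB}). Section 4 deduces Theorem \ref{Main}. Throughout,
$$\epsilon:=2b-1<\frac{\delta}{12}\,,\qquad\beta:=\frac12-\epsilon\,.$$

\section{Null structure}
\noindent We use the same letter for a symbol and its Fourier multiplier in $x$. Put $\Lambda=\la\nabla\ra$ and
$$u_\pm=\tfrac12\big(u\pm(i\Lambda)^{-1}\partial_tu\big)\,,\qquad V_\pm(\xi)=\big(1,\pm\xi/\la\xi\ra\big)\,.$$
Then
\begin{equation}\label{split}
u=u_++u_-\,,\qquad\partial u=\sum_\pm\pm iV_\pm\Lambda u_\pm\,,
\end{equation}
and $(\square-1)u=G$ turns into $(i\partial_t\pm\Lambda)u_\pm=\mp(2\Lambda)^{-1}G$. For two signs $\pm_1,\pm_2$ define
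$$W=|V_{\pm_1}(\xi_1)-V_{\pm_2}(\xi_2)|+\la\xi_1\ra^{-1}\,,\qquad\Theta_{\pm_1,\pm_2}(u_0,u_1,u_2)=\int_*W\prod_{k=0}^2|\widehat u_k(\tau_k,\xi_k)|\,.$$
Here $*$ stands for the set $\sum\tau_k=0$, $\sum\xi_k=0$. We write $(p\wedge q)_{\mu\nu}=p_\mu q_\nu-p_\nu q_\mu$, and note that $|p\wedge q|\lesssim|p|\,|p-q|$.

\medskip\noindent{\bf Null structure of $A^\mu\partial_\mu\phi$.}\\
Suppose $\partial^\mu B_\mu=0$ and set $c=\Lambda^{-2}B$. Since $B=c-\Delta c$ and $\partial_\mu c^\mu=0$,
\begin{equation}\label{id}
B^\mu\partial_\mu\phi=c^\mu\partial_\mu\phi+\sum_{k=1}^n\big(\partial_\mu(\partial_kc^\mu)\,\partial_k\phi-\partial_k(\partial_kc^\mu)\,\partial_\mu\phi\big)\,.
\end{equation}
Apply (\ref{split}) to $\partial_kc^\mu$, $c^\mu$ and $\phi$. The right side becomes a finite sum of terms $q(B^\mu_{\pm_1},\Lambda\phi_{\pm_2})$, where $q$ is a bilinear multiplier in $x$. Its symbol is $O(\la\xi_1\ra^{-2})$ for the first term of (\ref{id}), and $O(|V_{\pm_1}(\xi_1)\wedge V_{\pm_2}(\xi_2)|)$ for the others. In both cases it is $O(W)$, so
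\begin{equation}\label{null1}
\Big|\int u_0\,q(u_1,u_2)\,dt\,dx\Big|\lesssim\Theta_{\pm_1,\pm_2}(u_0,u_1,u_2)\,.
\end{equation}

\noindent{\bf Null structure in the Maxwell part.}\\
The solution of $\square A=-j$ with data $(a,\dot a)$ is $A=\sum_\pm(A_\pm^{hom}+A_\pm^{inh})$, where
\begin{equation}\label{hominh}
\begin{aligned}
(i\partial_t\pm|\nabla|)A_\pm^{hom}&=0\,,& A_\pm^{hom}(0)&=\tfrac12\big(a\pm(i|\nabla|)^{-1}\dot a\big)\,,\\
(i\partial_t\pm|\nabla|)A_\pm^{inh}&=\pm(2|\nabla|)^{-1}j\,,& A_\pm^{inh}(0)&=0\,.
\end{aligned}
\end{equation}
Let $\Omega_\pm(\xi)=(1,\pm\xi/|\xi|)$. As in (\ref{split}), $\partial A=\sum_\pm\pm i\Omega_\pm|\nabla|(A_\pm^{hom}+A_\pm^{inh})$. Hence $F=F^++F^-$ with
\begin{equation}\label{eqF}
F^\pm=\pm i\,\Omega_\pm\wedge|\nabla|(A_\pm^{hom}+A_\pm^{inh})\,,\qquad(i\partial_t\pm|\nabla|)F^\pm=\tfrac i2\,\Omega_\pm\wedge j\,.
\end{equation}
By (\ref{split}), the quadratic part of $\Omega_\pm\wedge j$ is a linear combination of terms $\Omega_\pm\wedge(u_0V_{\pm_2}u_2)$, with $u_0\in\{\phi,\overline\phi\}$ and $u_2\in\{\Lambda\phi_{\pm_2},\Lambda(\overline\phi)_{\pm_2}\}$. When such a term is integrated against $u_1$, the symbol $\Omega_\pm$ is evaluated at $-\xi_1$. Since $|\Omega_\pm(-\xi_1)-V_\mp(\xi_1)|\le\la\xi_1\ra^{-1}$, we obtain
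\begin{equation}\label{null2}
\Big|\int u_1\;\Omega_\pm\wedge(u_0V_{\pm_2}u_2)\,dt\,dx\Big|\lesssim\Theta_{\mp,\pm_2}(u_0,u_1,u_2)\,.
\end{equation}
This is the form in (\ref{null1}), with the test function in the place of the potential.

\begin{lemma}\label{Angle}
On the set $*$ let $L_0=\la|\tau_0|-|\xi_0|\ra$ and $L_k=\la\tau_k\mp_k|\xi_k|\ra$ for $k=1,2$. Then
$$W\lesssim\frac{L_0^\beta+L_1^\beta+L_2^\beta}{\min(\la\xi_1\ra,\la\xi_2\ra)^\beta}\,.$$
\end{lemma}
\begin{proof}
Put $L=\max L_k$, $\omega_k=\pm_k\la\xi_k\ra$ and $v_k=\xi_k/\omega_k$. Since $|v_k|\le1$,
$$|v_1-v_2|^2\le2-2v_1\cdot v_2=\frac{(\omega_1+\omega_2)^2-|\xi_0|^2-2}{\omega_1\omega_2}\,.$$
We have $\big||\omega_1+\omega_2|-|\xi_0|\big|\lesssim L$ and $|\omega_1+\omega_2|+|\xi_0|\lesssim\la\xi_1\ra+\la\xi_2\ra$. Therefore $W^2\lesssim L/\min(\la\xi_1\ra,\la\xi_2\ra)$. The claim follows because also $W\lesssim1$, and $\beta\le\frac12$.
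\end{proof}

\section{Local well-posedness}
\noindent For $0<T\le1$ let $Y^{\sigma,\theta}$ be the space of functions on $[0,T]\times\R^n$ with finite norm
$$\|u\|_{Y^{\sigma,\theta}}=\sum_\pm\|u_\pm\|_{X_\pm^{\sigma,\theta}[0,T]}\,.$$
This norm is invariant under complex conjugation. By (\ref{split}), for $\theta\ge0$ it controls $u$ in $H^{\sigma,\theta}[0,T]$ and $\partial u$ in $H^{\sigma-1,\theta}[0,T]$.

\begin{theorem}\label{Reduced}
For some $T>0$ the Cauchy problem for (\ref{eqphi}), (\ref{eqB}) has a unique solution with $\phi\in Y^{s,b}$ and real $B\in Y^{r,2\beta}$.
\end{theorem}

We quote the following standard facts (see \cite[Lemma 2.1]{GTV} and \cite[Section 2.6]{T}). Let $\frac12<\theta\le1$ and $0\le\theta'\le1-\theta$. Then $X_\pm^{\sigma,\theta}[0,T]\subset C([0,T];H^\sigma)$. If $h$ is $|\nabla|$ or $\Lambda$, the solution of $(i\partial_t\pm h)u=G$ satisfies
\begin{equation}\label{lin}
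\|u\|_{X_\pm^{\sigma,\theta}[0,T]}\lesssim\|u(0)\|_{H^\sigma}+T^{1-\theta-\theta'}\|G\|_{X_\pm^{\sigma,-\theta'}[0,T]}\,.
\end{equation}
The constants do not depend on $T$. Multiplication by $1_{[0,T]}(t)$ is bounded on $X_\pm^{\sigma,\beta}$, since $0\le\beta<\frac12$. From (\ref{lin}) we get
\begin{equation}\label{lin2}
\|u\|_{Y^{\sigma,\theta}}\le C_0\Big(\|(u,\partial_tu)(0)\|_{H^\sigma\times H^{\sigma-1}}+T^{1-\theta-\theta'}\|(\square-1)u\|_{H^{\sigma-1,-\theta'}[0,T]}\Big)\,.
\end{equation}
We also need the Sobolev multiplication law
\begin{equation}\label{SML}
\|fg\|_{H^{-s_0}}\lesssim\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}\quad\text{if }s_0+s_1+s_2>\tfrac n2\text{ and }s_k+s_l\ge0\text{ for }k\ne l\,.
\end{equation}
As $r+s>1$ and $r+1>\frac n2$, it shows that $D_\mu\phi\in C([0,T];H^{s-1})$ and that $M$ and $j$ are well defined in $C([0,T];H^{-2})$. It also justifies the Leibniz rule for $\partial^\mu(A_\mu\phi)$ that leads to (\ref{eqphi}).

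We say that $u$ has frequency $N\in\{1,2,4,\dots\}$ if $\widehat u$ is supported in $N\le\la\xi\ra<2N$. For three frequencies $N_0,N_1,N_2$ we write $N_{\min}$ and $N_{\max}$ for the smallest and the largest, and $N_{12}=\min(N_1,N_2)$. On the set $*$ the two largest are comparable.

\begin{prop}\label{Prod}
If $u_k$ has frequency $N_k$ for $k=0,1,2$, then
$$\int_*|\widehat u_0\,\widehat u_1\,\widehat u_2|\lesssim N_{\min}^{\frac12+8\epsilon}N_{12}^{\gamma-2\epsilon}\,\|u_0\|_{L^2}\|u_1\|_{H^{0,\beta}}\|u_2\|_{H^{0,\beta}}\,.$$
\end{prop}
\begin{proof}
We may assume $\widehat u_k\ge0$ and $N_1\le N_2$. We first show that if the spatial frequencies of $u_1$ lie in a ball of radius $\lesssim K$, with $1\le K\le N_1$, then
\begin{equation}\label{core}
\|\widehat{u_1u_2}\|_{L^2(\la\xi\ra\gtrsim N_2)}\lesssim K^{\frac12+8\epsilon}N_1^{\gamma-2\epsilon}\|u_1\|_{H^{0,\beta}}\|u_2\|_{H^{0,\beta}}\,.
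\end{equation}
Split $\widehat u_k$ according to the sign $\pm_k$ of $\tau_k$ and the dyadic size $L_k$ of $\la|\tau_k|-|\xi_k|\ra$. For two such pieces, the Cauchy-Schwarz inequality bounds the left side by $\sup|E|^{1/2}\|u_1\|_{L^2}\|u_2\|_{L^2}$, where
$$E=\operatorname{supp}\widehat u_1\cap\big((\tau,\xi)-\operatorname{supp}\widehat u_2\big)$$
and the supremum is over $(\tau,\xi)$ with $\la\xi\ra\gtrsim N_2$. We claim that
\begin{equation}\label{vol}
|E|\lesssim K^n(L_1L_2)^{\frac12}\qquad\text{and}\qquad|E|\lesssim KN_1^{2\gamma}L_1L_2\,.
\end{equation}
For fixed $\xi_1$, the variable $\tau_1$ ranges over a set of length $\lesssim\min(L_1,L_2)$. This gives the first bound, and also the second if $N_2\lesssim1$.

Otherwise $|\xi|\gtrsim N_2$. With $L=\max(L_1,L_2)$, we have on $E$
$$\pm_1|\xi_1|\pm_2|\xi-\xi_1|=\tau+O(L)\,,\qquad|\xi-\xi_1|\le2N_2\,.$$
Fix $|\xi_1|$, which lies in an interval of length $\lesssim K$. Let $\vartheta$ be the angle between $\xi$ and $\xi_1$. Then
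$$|\xi-\xi_1|^2=|\xi|^2+|\xi_1|^2-2|\xi||\xi_1|\cos\vartheta$$
is confined to an interval of length $\lesssim N_2L$. So $\cos\vartheta$ is confined to an interval of length $\ell\lesssim L/|\xi_1|$. The corresponding part of the unit sphere has measure $\lesssim\ell$ if $n=3$ and $\lesssim\ell^{1/2}$ if $n=2$, that is, $\lesssim\ell^{2\gamma}$. On the sphere of radius $|\xi_1|$ the measure is therefore $\lesssim(N_1L)^{2\gamma}\le N_1^{2\gamma}L$. Integrating in $|\xi_1|$ and $\tau_1$ proves (\ref{vol}).

Take the geometric mean of the two bounds with weights $8\epsilon$ and $1-8\epsilon$. Since $n\le3$ and $\gamma\ge\frac14$,
$$|E|^{\frac12}\lesssim K^{\frac12+8\epsilon}N_1^{\gamma-2\epsilon}(L_1L_2)^{\beta-\epsilon}\,.$$
Summing over $L_1,L_2$ and the signs gives (\ref{core}).

If $N_0\gtrsim N_2$, the proposition is (\ref{core}) with $K=N_1$. If $N_0\ll N_2$, then $N_1\sim N_2$. Tile the $\xi$-space with cubes $Q$ of side $N_0$, and let $u_k^Q$ be the corresponding pieces of $u_k$. For $k=1,2$ the square $(u_k^Q)^2$ has spatial frequencies of size $\sim N_k$. So (\ref{core}) with $K=N_0$ gives
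$$\|u_k^Q\|_{L^4}^2=\|(u_k^Q)^2\|_{L^2}\lesssim N_0^{\frac12+8\epsilon}N_1^{\gamma-2\epsilon}\|u_k^Q\|^2_{H^{0,\beta}}\,.$$
The integral is $\lesssim\|u_0\|_{L^2}\sum\|u_1^Q\|_{L^4}\|u_2^{Q'}\|_{L^4}$, where the sum is over the pairs with $\operatorname{dist}(Q,-Q')\lesssim N_0$. Each cube has $O(1)$ partners, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{Cor}\label{Law}
Suppose $s_0+s_1+s_2>\gamma+\frac12+6\epsilon$, $s_1+s_2>\gamma$, $s_0+s_1>0$ and $s_0+s_2>0$. Then
$$\|uv\|_{L^2_tH_x^{-s_0}}\lesssim\|u\|_{H^{s_1,\beta}}\|v\|_{H^{s_2,\beta}}\,.$$
\end{Cor}
\begin{proof}
By duality it suffices to show that $N_{\min}^{\frac12+8\epsilon}N_{12}^{\gamma-2\epsilon}\prod_kN_k^{-s_k}\lesssim N_{\max}^{-c}$ for some $c>0$. Whichever frequency is the smallest, the left side is comparable to a product of powers of $N_{\min}$ and $N_{\max}$. So it is enough to check $N_{\min}=N_{\max}$ and $N_{\min}=1$. The first case follows from the first hypothesis, and the second from the other three.
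\end{proof}

\begin{Cor}\label{Null}
For all signs, $\Theta=\Theta_{\pm_1,\pm_2}(u_0,u_1,u_2)$ satisfies
\begin{align}
\label{N1}\Theta&\lesssim\|u_0\|_{H^{1-s,\beta}}\|u_1\|_{X_{\pm_1}^{r,2\beta}}\|u_2\|_{X_{\pm_2}^{s-1,\beta}}\,,\\
\label{N2}\Theta&\lesssim\|u_0\|_{H^{s,\beta}}\|u_1\|_{X_{\pm_1}^{1-s,\beta}}\|u_2\|_{X_{\pm_2}^{s-1,\beta}}\,.
\end{align}
\end{Cor}
\begin{proof}
Let $u_k$ have frequency $N_k$, and insert Lemma \ref{Angle}. In the term with $L_k^\beta$, apply Proposition \ref{Prod} with $L_k^\beta\widehat u_k$ as the $L^2$ factor. This gives
$$\Theta\lesssim N_{\min}^{9\epsilon}\Big(\frac{N_{\min}}{N_{12}}\Big)^\beta N_*^{\gamma-2\epsilon}\,\|u_0\|_{H^{0,\beta}}\|u_1\|_{X_{\pm_1}^{0,\theta}}\|u_2\|_{X_{\pm_2}^{0,\beta}}$$
with $(\theta,N_*)=(\beta,N_{\max})$. The same bound holds with $(\theta,N_*)=(2\beta,N_1)$. Indeed, in that case $L_1^\beta\widehat u_1$ still defines an element of $H^{0,\beta}$, so in the term with $L_1^\beta$ we may take $u_0$ as the $L^2$ factor. Then $u_1$ is always one of the two factors in $H^{0,\beta}$.

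For (\ref{N1}) we use the second version. With the Sobolev weights included, the dyadic constant is at most
$$\Big(\frac{N_2}{N_0}\Big)^{1-s}\Big(\frac{N_{\min}}{N_{12}}\Big)^\beta N_1^{7\epsilon-\delta}\lesssim N_1^{7\epsilon-\delta}\,,$$
because $0<1-s<\beta$, and $N_{\min}/N_{12}\sim N_0/N_2$ when $N_0\ll N_2$. The terms with $N_1\sim N_{\max}$ are absolutely summable. In the others $N_0\sim N_2$, and we use the Cauchy-Schwarz inequality in these two frequencies before summing over $N_1$.

For (\ref{N2}) we use the first version and $\gamma\le\frac12$. The dyadic constant is at most
$$N_0^{-s}\Big(\frac{N_2}{N_1}\Big)^{1-s}N_{\min}^{9\epsilon}\Big(\frac{N_{\min}}{N_{12}}\Big)^\beta N_{\max}^{\frac12-2\epsilon}\,.$$
If $N_0\sim N_{\max}$, this is $\lesssim N_{\max}^{\frac32-2s+7\epsilon}=N_{\max}^{7\epsilon-2\delta}$. Otherwise $N_1\sim N_2\sim N_{\max}$, and it is $\lesssim N_0^{\frac12+8\epsilon-s}N_{\max}^{-\epsilon}\le N_{\max}^{-\epsilon}$. Both bounds are summable.
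\end{proof}

\begin{proof}[Proof of Theorem \ref{Reduced}]
All norms are now taken on $[0,T]$. The multilinear operators involved act only in $x$. So estimates on $\R^{1+n}$ carry over to $[0,T]$, uniformly in $T$, by extending each argument separately. Let $Z=H^{r,\beta}+L_t^\infty W_x^{1,\infty}$. This space contains $a^\flat+Y^{r,2\beta}$ and $H^{s,\beta}$.

\smallskip\noindent{\bf Claim 1:} If $\partial^\mu B_\mu=0$, then
\begin{equation}\label{E1}
\|B^\mu\partial_\mu\phi\|_{H^{s-1,-\beta}}\lesssim\|B\|_{Y^{r,2\beta}}\|\phi\|_{Y^{s,\beta}}\,.
\end{equation}
Moreover,
\begin{align}
\label{E2}\|fg\phi\|_{H^{s-1,-\beta}}&\lesssim\|f\|_Z\|g\|_Z\|\phi\|_{H^{s,\beta}}\,,\\
\label{E3}\|\psi\,\partial\phi\|_{L^2_tH_x^{r-1}}&\lesssim\|\psi\|_{H^{s,\beta}}\|\partial\phi\|_{H^{s-1,\beta}}\,,\\
\label{E4}\|f\phi\psi\|_{L^2_tH_x^{r-1}}&\lesssim\|f\|_Z\|\phi\|_{H^{s,\beta}}\|\psi\|_{H^{s,b}}\,.
\end{align}
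Estimate (\ref{E1}) follows from (\ref{id}), (\ref{null1}) and (\ref{N1}). For the others put $\rho=\frac14+\frac\delta2$. Corollary \ref{Law} applies to the three triples
$$(s_0,s_1,s_2)=(1-r,s,s-1)\,,\quad(-\rho,r,s)\,,\quad(\rho,r,1-s)\,,$$
each of which has sum at least $\gamma+\frac12+\frac\delta2$. The first triple gives (\ref{E3}). Multiplication by a $W^{1,\infty}$ function is bounded on $H^{\pm\rho}$, so the other two give
$$\|f\phi\|_{L^2_tH_x^\rho}\lesssim\|f\|_Z\|\phi\|_{H^{s,\beta}}\,,\qquad\|gw\|_{L^2_tH_x^{-\rho}}\lesssim\|g\|_Z\|w\|_{H^{1-s,\beta}}\,.$$
Pairing $f\phi$ with $gw$ proves (\ref{E2}). Finally, (\ref{E4}) follows from the bound for $f\phi$, from $\psi\in L_t^\infty H_x^s$, and from (\ref{SML}), since $(1-r)+\rho+s=2-\gamma+\frac\delta2>\frac n2$. This proves the claim.

\smallskip
The terms $a^\flat\cdot\nabla\phi$ and $(m^2-1)\phi$ are obviously bounded in $L^2_tH_x^{s-1}$. Let $B,\tilde B$ satisfy the Lorenz condition, and let $B,\tilde B\in Y^{r,2\beta}$ and $\phi,\tilde\phi\in Y^{s,b}$ have norms at most $R$. With $A=a^\flat+B$ and $\tilde A=a^\flat+\tilde B$, Claim 1 yields
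\begin{multline}\label{Lip}
\|M(A,\phi)-M(\tilde A,\tilde\phi)\|_{H^{s-1,-\beta}}+\|j(A,\phi)-j(\tilde A,\tilde\phi)\|_{L^2_tH_x^{r-1}}\\
\le C_R\big(\|B-\tilde B\|_{Y^{r,2\beta}}+\|\phi-\tilde\phi\|_{Y^{s,b}}\big)\,.
\end{multline}
Here and below $C_R$ depends on $R$ and the data, but not on $T$. Note that $M$ and $j$ vanish for $\phi=0$. We use (\ref{lin2}) with $(\theta,\theta')=(b,\beta)$ for $\phi$ and with $(\theta,\theta')=(2\beta,0)$ for $B$. In both cases we gain at least a factor $T^{\epsilon/2}$. Put
$$R=1+2C_0\big(\|(\phi_0,\phi_1)\|_{H^s\times H^{s-1}}+\|(a-a^\flat,\dot a)\|_{H^r\times H^{r-1}}\big)\,,$$
and consider the nonempty complete metric space
$$\mathcal B=\{B\in Y^{r,2\beta}\text{ real}:\ \partial^\mu B_\mu=0\,,\ B_0(0)=0\,,\ \|B\|_{Y^{r,2\beta}}\le R\}\,.$$

Let $B\in\mathcal B$ and $A=a^\flat+B$. For small $T$, (\ref{lin2}) and (\ref{Lip}) show by contraction that the linear equation (\ref{eqphi}) has a unique solution $\phi\in Y^{s,b}$ with data $(\phi_0,\phi_1)$. It has norm at most $R$, and it is a Lipschitz function of $B$ and $(\phi_0,\phi_1)$, uniformly in $T$. Define $\Phi(B)=B'$ by
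\begin{equation}\label{map}
(\square-1)B'=-j(A,\phi)-B-\Delta a^\flat\,,\qquad(B',\partial_tB')(0)=(a-a^\flat,\dot a)\,.
\end{equation}
Then $B'$ is real, $B'_0(0)=0$, and the same two estimates give
\begin{equation}\label{contr}
\|\Phi(B)\|_{Y^{r,2\beta}}\le\tfrac R2+C_RT^{\frac\epsilon2}\,,\qquad\|\Phi(B)-\Phi(\tilde B)\|_{Y^{r,2\beta}}\le C_RT^{\frac\epsilon2}\|B-\tilde B\|_{Y^{r,2\beta}}\,.
\end{equation}

\noindent{\bf Claim 2:} $\partial^\mu B'_\mu=0$.\\
Let $B^N\in\mathcal B$, $\phi_0^N$ and $\phi_1^N$ be the truncations of $B$, $\phi_0$ and $\phi_1$ to $|\xi|\le N$. Let $\phi^N$ and $B'^N$ be the resulting solutions of (\ref{eqphi}) and (\ref{map}), with the data in (\ref{map}) unchanged. By the Lipschitz bounds, $B'^N\to B'$ in $Y^{r,2\beta}$.

The potential $A^N=a^\flat+B^N$ belongs to $C^1([0,T];W^{k,\infty})$ for every $k$. So the energy inequality provides a solution of (\ref{eqphi}) in $C^2([0,T];H^\infty)$. It lies in $Y^{s,b}$ by (\ref{lin2}), and hence equals $\phi^N$. As $A^N$ satisfies (\ref{Lor}), we have $D^\mu D_\mu\phi^N=m^2\phi^N$, with $D_\mu$ formed from $A^N$. Therefore
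$$\partial^\mu j_\mu(A^N,\phi^N)=\im\big(D^\mu\phi^N\overline{D_\mu\phi^N}\big)+\im\big(\phi^N\overline{D^\mu D_\mu\phi^N}\big)=0\,.$$
By (\ref{map}), the function $g^N=\partial^\mu B'^N_\mu$ solves $(\square-1)g^N=0$. From (\ref{constr}), $B_0^N(0)=0$ and the component $\mu=0$ of (\ref{map}) we find
$$g^N(0)=0\,,\qquad\partial_tg^N(0)=\partial^k\dot a_k-\im\big(\phi_0^N\overline{\phi_1^N}\big)\,.$$
The last expression tends to $0$ in $H^{-2}$ by (\ref{constr}) and (\ref{SML}). Thus $g^N\to0$, which proves the claim.

\smallskip
By Claim 2 and (\ref{contr}), $\Phi$ is a contraction of $\mathcal B$ for small $T$. Its fixed point gives the solution. For uniqueness, take any two solutions, and let $R$ now bound their norms. Suppose their Cauchy data agree at some time. Then (\ref{lin2}) and (\ref{Lip}) show that the solutions agree on a following interval whose length is bounded below independently of that time. Finitely many steps cover $[0,T]$.
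\end{proof}

\section{Proof of Theorem \ref{Main}}
\begin{proof}
Let $(\phi,B)$ be given by Theorem \ref{Reduced}, and put $A=a^\flat+B$. Then (\ref{MKG}), (\ref{Lor}), (\ref{data}) and (\ref{classphi}) hold, and $j\in L^2_tH_x^{r-1}$ by (\ref{E3}) and (\ref{E4}). Since $s-1\ge-s$, the Cauchy-Schwarz inequality bounds the spatial Fourier transform of $j$ by
\begin{equation}\label{jlow}
\sup_{0\le t\le T}\,\sup_{|\xi|\le1}|\widehat{j_\mu}(t,\xi)|\lesssim\sup_{0\le t\le T}\|\phi(t)\|_{H^s}\|D_\mu\phi(t)\|_{H^{s-1}}<\infty\,.
\end{equation}

\noindent{\bf The potential.} Decompose $A$ as in (\ref{hominh}). By (\ref{constr}),
\begin{equation}\label{homdata}
|\nabla|^{1-\kappa}A_\pm^{hom}(0)\in H^{s-1+\kappa}\subset H^{r-1+\kappa}\,.
\end{equation}
Also $|\nabla|^{\kappa_1-1}j\in L^2_tH_x^{r-\kappa_1}$, where the low frequencies are covered by (\ref{jlow}) and (\ref{low}). Now (\ref{lin}) with $(\theta,\theta')=(1,0)$ gives (\ref{classA}), even with $\epsilon_0=0$.

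\smallskip\noindent{\bf The field.} By (\ref{homdata}) we have $|\nabla|^{-\kappa}F^\pm(0)\in H^{s-1+\kappa}$. In view of (\ref{eqF}) and (\ref{lin}), property (\ref{classF}) will follow from
$$|\nabla|^{-\kappa}\,\Omega_\pm\wedge j\in X_\pm^{s-1+\kappa,-\beta}[0,T]\,.$$
For $|\xi|\le1$ this is again a consequence of (\ref{jlow}) and (\ref{low}). For $|\xi|>1$ it suffices to know that $\Omega_\pm\wedge j\in X_\pm^{s-1,-\beta}[0,T]$. For the cubic part of $j$, use (\ref{E2}) with $f=A_\mu$ and $g=\overline\phi$. For the quadratic part, test against $u_1\in X_\mp^{1-s,\beta}$ and use (\ref{null2}) and (\ref{N2}).

\smallskip\noindent{\bf Uniqueness.} Let $(\phi,A)$ be any solution satisfying (\ref{classphi}) and (\ref{classA}). It is enough to show that it belongs to the class of Theorem \ref{Reduced}.

By (\ref{classA}) and (\ref{low}) we have $A^\flat\in L_t^\infty W_x^{1,\infty}$ and $A-A^\flat\in H^{r,\beta}$, so $A\in Z$. Hence $j\in L^2_tH_x^{r-1}$ by (\ref{E3}) and (\ref{E4}). The function $B=A-a^\flat$ solves $\square B=-j-\Delta a^\flat$ with data in $H^r\times H^{r-1}$. Duhamel's formula gives $B\in C([0,T];H^r)$, and then (\ref{eqB}) and (\ref{lin2}) give $B\in Y^{r,2\beta}$.

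Next we show that $\phi\in Y^{s,\beta}$. By (\ref{classphi}), the functions $U_\pm=1_{[0,T]}\phi_\pm$ belong to $H^{s,\beta}$. We have $\partial_t(\phi_++\phi_-)=i\Lambda(\phi_+-\phi_-)$ on $[0,T]$. Taking the boundary terms at $t=0$ and $t=T$ into account, we get
$$\big|(\tau-\la\xi\ra)\widehat U_++(\tau+\la\xi\ra)\widehat U_-\big|\lesssim e(\xi):=|\widehat{\phi(0)}(\xi)|+|\widehat{\phi(T)}(\xi)|\,.$$
For $\tau\ge0$ the weights of $X_+^{s,\beta}$ and $H^{s,\beta}$ coincide. For $\tau<0$ we have $|\tau-\la\xi\ra|\ge\max(|\tau+\la\xi\ra|,\la\tau\ra)$. Multiplying the last inequality by $|\tau-\la\xi\ra|^{\beta-1}$ therefore gives
$$\la\tau-|\xi|\ra^\beta|\widehat U_+|\lesssim\la|\tau|-|\xi|\ra^\beta|\widehat U_-|+\la\tau\ra^{\beta-1}e(\xi)\,.$$
Since $\beta<\frac12$ and $\la\xi\ra^se\in L^2$, it follows that $U_+\in X_+^{s,\beta}$. In the same way $U_-\in X_-^{s,\beta}$.

Thus $\phi\in Y^{s,\beta}$. Now (\ref{E1}) and (\ref{E2}) give $M(A,\phi)\in H^{s-1,-\beta}[0,T]$, and (\ref{lin2}) gives $\phi\in Y^{s,b}$. The uniqueness part of Theorem \ref{Reduced} applies, and the proof is complete.
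\end{proof}

\end{document}
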